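\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Magnetooscillations of composite fermions at arbitrary effective field:\\
Saturation of the quartic damping law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near filling factor $\nu=1/2$, the random Chern--Simons field of remote donors is known to damp magnetooscillations as $\exp[-(\pi/\omega_c\tau^*_{1/2})^4]$. We calculate their amplitude and phase without assuming that disorder leaves the cyclotron orbit unchanged. For a wide spacer, $k_Fd\gg1$, we obtain one formula, including the prefactor, that holds at all effective fields down to zero. The quartic law fails at Landau level number $p\sim(k_Fd)^{2/3}$, well inside the range in which it has been used. The damping exponent then saturates at $\frac34(\sqrt2\pi k_Fd)^{2/3}$, and the total number of oscillations is finite.
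\end{abstract}
\maketitle

The composite fermion picture \cite{jain,hlr} describes the half-filled Landau level as a metal. Away from $\nu=1/2$ its carriers move in an effective field $\bar B$, and the fractions $\nu=p/(2p+1)$ correspond to $p$ filled levels. The observed resistivity oscillations \cite{exp} resemble the Shubnikov--de Haas effect, but they die out unusually fast with growing $p$.

Aronov, Altshuler, Mirlin and W\"olfle \cite{aamw} traced this to the random magnetic field induced by donors at a distance $d$ from the electron gas. Averaging the flux phase over an unperturbed cyclotron circle, they found the damping factor $e^{-S}$ with $S=(\pi/\omega_c\tau^*_{1/2})^4$. The method was developed further in \cite{maw}; see also the eikonal approach of \cite{khv}. Mirlin, Polyakov and W\"olfle \cite{mpw} write this exponent as
\begin{equation}
S=4\pi^2p^4/(k_Fd)^2
\label{quartic}
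\end{equation}
and retain it for the total density of states (DOS). They argue that dc transport in a purely smooth field is instead confined to percolating contours, where they find an exponent $\propto p^8/(k_Fd)^6$, and that its oscillations are mainly due to localization (see also \cite{empw}).

The unperturbed circle has been justified by the condition $\omega_c\tau_t\gg1$, where $\tau_t$ is the transport time. This means $p\ll k_Fd$, and it ensures that \emph{typical} orbits are only weakly distorted. An exponentially small average, however, need not be determined by typical configurations.

In this Letter we remove the approximation. The large parameter turns out to be $N\sim(k_Fd)^{2/3}$. We find the DOS oscillations at all $p$, including $p=\infty$, with relative error $O(1/N)$ [Eq.~(\ref{main})]. The quartic law is the limit $p\ll N$ of this result. We then obtain the conductivity in the relaxation time approximation, and finally the contribution of the circular orbit for a Gaussian field with an arbitrary smooth isotropic correlator. The derivation is an asymptotic expansion that includes all orders in the field gradients. Terms beyond all orders are estimated but not rigorously bounded.

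Several ingredients have precedents. Averaging over local fields is the phase smearing idea \cite{shoenberg}, usually applied with a linearized phase. Optimal fluctuations of a random magnetic field were used for nonadiabatic scattering \cite{mpw,empw} and for the tails of low Landau bands \cite{mkk}. Circular saddle points of a gauge-averaged path integral are familiar from pair creation \cite{aam}.

We set $\hbar=e/c=1$, work at zero temperature, and write the external field as $K^2$. Fermions of mass $m$ and local density $n(\bm r)$ feel the field $B(\bm r)=K^2-4\pi n(\bm r)=\bar B+b(\bm r)$, with $\bar B=K^2/(2p+1)$. In equilibrium the square of the local Fermi momentum is $4\pi n(\bm r)=K^2-B(\bm r)$. This fixes the scalar potential and gives the standard mean-field Hamiltonian and Fermi energy \cite{wchs,kmr},
\begin{equation}
H=\frac{(-i\nabla-\bm A)^2+B(\bm r)}{2m},\qquad E=\frac{K^2}{2m}.
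\label{H}
\end{equation}
Near half filling $K\simeq k_F$. The larger scalar potential used in \cite{aamw} is discussed below.

The donors are uncorrelated, have density $n_i$, and are screened linearly and completely \cite{hlr,mpw}. Each contributes to $b$ the field $h(\bm r)=-2d/(r^2+d^2)^{3/2}$, the mean being subtracted. The cumulants of $b$ are $n_i$ times the integrals of products of $h$, so that
\begin{align}
\langle b(0)b(\bm r)\rangle&=B_0^2\left(1+r^2/4d^2\right)^{-3/2},\nonumber\\
\langle b^3\rangle&=-\frac{8B_0^2}{7d^2},\qquad B_0^2=\frac{2\pi n_i}{d^2}.
\label{cum}
\end{align}
We take $Kd\to\infty$ at fixed $\alpha=B_0d/K$. If $n_i$ equals the electron density, then $\alpha^2=\nu$.

The DOS is $\rho=\int dt\,e^{iEt}Z(t-i0)/2\pi$, where $Z(t)$ is the average of $\langle\bm r|e^{-iHt}|\bm r\rangle$. A closed path couples to the field through the factor $\exp(-i\int uB\,d^2r)$, with
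\begin{equation}
u(\bm r)=w(\bm r)+\frac1{2m}\int_0^t dt'\,\delta(\bm r-\bm r(t')).
\end{equation}
Here $w$ is the clockwise winding number of the path around $\bm r$. The average over donor positions can be done exactly, as for random flux lines \cite{dfo}. With ${\cal A}=\int u\,d^2r$ it gives
\begin{align}
Z&=\int{\cal D}\bm r\,\exp\Big[i\int_0^t\frac{m\dot{\bm r}^2}{2}dt'-i\bar B{\cal A}-\Gamma\Big],\nonumber\\
\Gamma&=n_i\int d^2x\,\big[1-if(\bm x)-e^{-if(\bm x)}\big],
\label{Z}
\end{align}
where $f(\bm x)=\int u(\bm r)h(\bm r-\bm x)\,d^2r$.

The relevant loops will prove to be small compared with $d$. We therefore expand $\Gamma=\sum_{j\ge0}\Gamma_j$, where $\Gamma_j$ is $B_0^2d^{-2j}$ times a translation invariant polynomial of degree $4+2j$ in the path and in $(t/m)^{1/2}$. From Eq.~(\ref{cum}), $\Gamma_0=B_0^2{\cal A}^2/2$ and
\begin{equation}
\Gamma_1=\frac{B_0^2}{d^2}\Big[\frac{4i}{21}{\cal A}^3
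-\frac3{16}\iint u(\bm r)u(\bm r')|\bm r-\bm r'|^2\Big].
\label{G1}
\end{equation}
The term $\Gamma_0$ is large and must be kept exactly. It is equivalent to an average over a \emph{uniform} field:
\begin{equation}
Z=\int\frac{dB\,e^{-(B-\bar B)^2/2B_0^2}}{\sqrt{2\pi}B_0}\,
Z_B\big\langle e^{-\Gamma_1-\Gamma_2-\dots}\big\rangle_B .
\label{HS}
\end{equation}
Here $Z_B=(B/4\pi i)[\cot(Bt/2m)-i]$ is the return amplitude in the field $B$, and $\langle\dots\rangle_B$ is the corresponding normalized Gaussian path average.

Each order of Eq.~(\ref{HS}) in $1/d$ follows from Wick's theorem. Writing $x+iy=\sum_l\zeta_le^{-2\pi ilt'/t}$, we have
\begin{equation}
\langle|\zeta_l|^2\rangle_B=\frac{i}{\pi l\,(2\pi lm/t-B)},\qquad l\ne0,
\label{modes}
\end{equation}
while $\zeta_0$ drops out. At every order the only singularities in $t$ are thus poles at $t_k=2\pi km/|B|$. Closing the time contour in the upper half plane gives a sum of residues. All insertions vanish at $t=0$, so this pole yields exactly $\rho_0=m/2\pi$. There are no power-law corrections to mask the oscillations.

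At $t_k$ with $k\ge1$ only the mode $l=k\,\mathrm{sgn}B$ is singular. It describes a circle traversed $k$ times. Using $\langle|\zeta_l|^{2j}\rangle_B=j!\langle|\zeta_l|^2\rangle_B^j$, we find that the pole of highest order contributes
\begin{equation}
i\mathop{\rm Res}_{t=t_k}\frac{\rho_0e^{iEt}}{i(t-t_k)}\,
j!\Big[\frac{-it_k}{\pi k|B|(t-t_k)}\Big]^j
=\rho_0e^{iEt_k}R^{2j},
\label{res}
\end{equation}
with $R=K/|B|$ and $Et_k=\pi kK^2/|B|$. Every insertion is therefore replaced by its value on the $k$-fold circle of radius $R$. Poles of lower order give fewer powers of $E$. On dimensional grounds each lost power costs a factor $|B|/K^2$. Poles with $k<0$ give the complex conjugate terms. Separating $B>0$ from $B<0$, we obtain
\begin{equation}
\rho=\rho_0\Big[1+2\,\mathrm{Re}\sum_{k\ge1}(D_k^++D_k^-)\Big].
\label{rho}
\end{equation}

To evaluate $D_k^\pm$ at fixed $k$ we introduce
\begin{equation}
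B_k=(\pi kK^2B_0^2)^{1/3},\quad
N_k=\frac{B_k^2}{B_0^2}=\Big(\frac{\pi kKd}{\alpha}\Big)^{2/3},
\label{scales}
\end{equation}
and put $z=|B|/B_k$ and $\beta=\pm\bar B/B_k$. Then $|B|/K^2=\pi kz/N_k$ and $R^2/d^2=1/(\alpha^2N_kz^2)$. On the circle $\Gamma_j\propto N_k^{1-j}z^{-4-2j}$. Hence the only insertions that survive at large $N_k$ are the powers of $\Gamma_1$, taken at their highest pole. The mean of $|\bm r-\bm r'|^2$ over a disk is $R^2$, so Eq.~(\ref{G1}) becomes
\begin{equation}
-\Gamma_1=\frac{g_k^\pm}{z^6},\qquad
g_k^\pm=\frac1{\alpha^2}\Big(\frac3{16}\mp\frac{4\pi ik}{21}\Big).
\label{g}
\end{equation}
The real part is due to the variation of the field across the orbit, and the imaginary part to the discreteness of the donors. We arrive at
\begin{align}
D_k^\pm&=\sqrt{\frac{N_k}{2\pi}}\int_0^\infty dz\,e^{N_kF(z)}
\Big[e^{g_k^\pm/z^6}+O(N_k^{-1})\Big],\nonumber\\
F(z)&=i/z-(z-\beta)^2/2 .
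\label{int}
\end{align}
The bracket stands for its series in $1/z$, integrated term by term. Each term converges at $z=0$ with the usual prescription $E\to E+i0$.

The saddle point equation is the cubic
\begin{equation}
z^2(z-\beta)=-i .
\label{cubic}
\end{equation}
We now show that exactly one of its roots contributes. For $z=ae^{-i\theta}$ with $0<\theta<\pi/4$, the imaginary and real parts of $\beta=z+i/z^2$ give
\begin{equation}
a^3=\frac{\cos2\theta}{\sin\theta},\qquad
\beta=a\,\frac{\cos3\theta}{\cos2\theta}.
\label{param}
\end{equation}
As $\theta$ runs over this interval, $\beta$ runs from $+\infty$ to $-\infty$. It does so monotonically, because $d\beta/dz=1-2i/z^3$ has real part $1+2a^{-3}\sin3\theta>1$ and cannot vanish. Thus each real $\beta$ has exactly one root in this sector.

We rotate the contour onto the ray $xe^{-i\theta}$, $x>0$, through that root. This is allowed since the factor $e^{iN_k/z}$ decays at the origin below the real axis, and the Gaussian decays at infinity for $\theta<\pi/4$. On the ray,
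\begin{equation}
\frac{d^2}{dx^2}\,\mathrm{Re}\,F=-\frac{2\sin\theta}{x^3}-\cos2\theta<0 .
\end{equation}
The saddle is therefore the unique global maximum of $\mathrm{Re}\,F$ on the contour. Laplace's method applies, uniformly for $\beta$ bounded from below. It replaces each power of $1/z$ by its saddle point value, and the series in the bracket sums back to an exponential. This gives our main result,
\begin{equation}
D_k^\pm=\frac{\exp\Big[N_k\Big(\dfrac iz+\dfrac1{2z^4}\Big)+\dfrac{g_k^\pm}{z^6}\Big]}
{\sqrt{1-2i/z^3}}\,\big[1+O(N_k^{-1})\big],
\label{main}
\end{equation}
where $z$ is the root (\ref{param}) and the square root is the principal one.

The orbit that determines Eq.~(\ref{main}) has the complex radius $K/(B_kz)$. For $\beta\ge0$ we have $a\ge1$, so its modulus is at most $d/(\alpha N_k^{1/2})\ll d$. The expansion in $1/d$ is thus consistent even at $\bar B=0$, where the nominal cyclotron radius is infinite. The expansion does fail at the end of the ray, $x\lesssim N_k^{-1/5}$, where $\Gamma_1$ becomes comparable with the action $N_k/x$. The same scale governs loops of zero net area, which exist only because of field gradients: balancing $KL$ against $B_0^2L^6/d^2$ for a loop of size $L$ gives $KL\sim N_k^{6/5}$. We therefore estimate the omitted terms as $\exp(-\mathrm{const}\,N_k^{6/5})$, far below the leading term.

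Let us examine the first harmonic for $\bar B\ge0$, writing $N=N_1$ and $\beta=\bar B/B_1$. The large term in the exponent of $D_1^+$ is $N(-\gamma+i\varphi)$, where
\begin{align}
\gamma&=\frac{\sin\theta}{a}\Big(1-\frac{\cos4\theta}{2\cos2\theta}\Big),\nonumber\\
\varphi&=\frac{\cos\theta+\sin\theta\sin2\theta}{a}.
\label{gp}
\end{align}
Equations (\ref{param}) and (\ref{gp}) give the whole Dingle plot in parametric form. From $dF/d\beta=-i/z^2$ we get $d\gamma/d\beta=-a^{-2}\sin2\theta$ and $d\varphi/d\beta=-a^{-2}\cos2\theta$. Damping and phase thus both grow monotonically toward half filling. It also follows that $D_1^-$ matters only for $\beta\lesssim1/N$.

In strong fields, $\beta\gg1$, iteration of Eq.~(\ref{cubic}) yields
\begin{equation}
\gamma=\frac1{2\beta^4}-\frac3{\beta^{10}}+\dots,\qquad
\varphi=\frac1\beta-\frac1{\beta^7}+\dots
\end{equation}
The unperturbed phase is $\Lambda=N/\beta=\pi(2p+1)$. The leading damping is $S=N/2\beta^4=\Lambda^4/2N^3$, which reduces to Eq.~(\ref{quartic}) for $p\gg1$. Including the prefactor,
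\begin{equation}
\ln D_1^+=i\Lambda-S-i\,\frac{2S(2S-1)}{\Lambda}
+O\Big(\frac{S^2+S^3}{\Lambda^2}\Big).
\label{lag}
\end{equation}
Quartic damping is therefore accompanied by a phase shift fixed by $S$ and $p$ alone. The shift reaches order unity at $p\sim(k_Fd)^{4/7}$, where the periodicity in $1/\bar B$ is lost. The quartic exponent itself fails at $\beta\sim1$, that is at $p\sim(k_Fd)^{2/3}$. At this point $\omega_c\tau_t\sim(k_Fd)^{1/3}$ is still large. The true condition for neglecting the change of the orbit is $S\ll\Lambda$.

In weaker fields the damping saturates. At $\bar B=0$ we have $z=e^{-i\pi/6}$, $\gamma=3/4$ and $\varphi=3\sqrt3/4$. Adding $D_1^+$ and $D_1^-$ for $\alpha^2=1/2$, we find at half filling
\begin{align}
\frac{\rho-\rho_0}{\rho_0}&=C\,e^{-3N/4}\Big[\cos\frac{3\sqrt3N}4+O(N^{-1})\Big],\nonumber\\
C&=\frac4{\sqrt3}\,e^{-3/8}\cos\frac{8\pi}{21},
\label{zero}
\end{align}
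with $N=(\sqrt2\pi k_Fd)^{2/3}$. The quartic law would give zero here. The remaining signal comes from Landau quantization in the random field itself. The exponents of its harmonics grow as $k^{2/3}$ rather than $k^2$. Since the phase also saturates, the number of minima on each side of $\nu=1/2$ is finite:
\begin{equation}
p_{\max}=\frac{3\sqrt3}{8\pi}N+O(1)\simeq0.56\,(k_Fd)^{2/3}.
\label{pmax}
\end{equation}

The breakdown of the quartic law does not depend on our choice of scalar potential. In \cite{aamw} the Hall conductivity is kept in the static screening, which multiplies the random potential by $2p+1$. The local orbit phase is then $\pi[k_F^2-(2p+1)b]/B=\pi(k_F^2+K^2)/B-\pi(2p+1)$. For $1\ll p\lesssim N$, the leading damping exponent follows from ours by the replacement $K^2\to2K^2$ in $B_k$ and $N_k=B_k^2/B_0^2$. This multiplies $S$ by four, reproducing the coefficient in the preprint version of \cite{aamw}, and leaves the function $\gamma(\beta)$ unchanged.

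We turn to the conductivity. We use the relaxation time approximation, on which the periodic orbit formula for $\sigma_{xx}$ rests \cite{po}:
\begin{equation}
\sigma_{xx}=\frac{\pi e^2}{V}\big\langle\mathrm{Tr}\,
v_x\delta_\tau(E-H)\,v_x\delta_\tau(E-H)\big\rangle .
\end{equation}
Here $V$ is the sample area, $\delta_\tau(\epsilon)=\int dt\,e^{i\epsilon t-|t|/2\tau}/2\pi$, and $\tau$ describes scattering not contained in $H$. The two paths, with durations $t'$ and $t''$ of either sign, form a single closed loop. The disorder average again produces $e^{-\Gamma}$, and the representation (\ref{HS}) applies.

In a uniform field the poles now lie at $t'+t''=t_k$. The singular mode is the circle with net winding number $k$, on which $\Gamma$ has the same value as before. The velocity vertices give $(K^2/2m^2)\cos\omega t'$, with $\omega=|B|/m$. The remaining time integral is
\begin{equation}
\int dt'\,e^{-(|t'|+|t_k-t'|)/2\tau}\cos\omega t'
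=\frac{2\tau\,e^{-t_k/2\tau}}{1+\omega^2\tau^2}.
\end{equation}
This factor is analytic and bounded for $|\arg\omega|\le\pi/4$, so the contour can be rotated as before. At fixed $\beta$ and $B_1\tau/m$, with relative error $O(1/N)$ in each term, the first harmonic is
\begin{equation}
\sigma_{xx}^{\rm osc}=2\sigma_0\,\mathrm{Re}\sum_\pm
\frac{e^{-\pi/\omega_\pm\tau}}{1+\omega_\pm^2\tau^2}\,D_1^\pm .
\label{sigma}
\end{equation}
Here $\sigma_0=e^2K^2\tau/4\pi m$, $\omega_\pm=B_1z_\pm/m$, and $z_\pm$ are the roots entering $D_1^\pm$. The Shubnikov--de Haas factor $\exp[-(\pi/\omega_c\tau^*_{1/2})^4]$ is thus replaced by $e^{-N\gamma(\beta)}$. Like the result of \cite{aamw}, Eq.~(\ref{sigma}) assumes that all orbits conduct. It does not describe the percolation regime of \cite{mpw,empw}.

For the sample considered in \cite{aamw}, with density $1.1\times10^{11}\,\mathrm{cm}^{-2}$ and $d=80$~nm, we have $k_Fd\simeq9.4$ and $N\simeq12$. At this moderate $N$ the numbers are only indicative, but the change is large. For $p=7$ the quartic exponent is $S\simeq1.2\times10^3$, whereas $N\gamma\simeq7$. Most of the very large damping predicted by the quartic law is therefore an artifact of the unperturbed orbit.

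This does not reconcile the model with experiment. Equation (\ref{pmax}) allows two or three minima, while six to nine are seen \cite{exp,aamw}. An average over all orbits with uncorrelated donors thus cannot produce the observed sequence, however sensitive the measurement. Weaker effective disorder, or the mechanism of \cite{mpw}, is needed.

Donor correlations weaken the disorder, and for $\alpha^2Kd\lesssim1$ the complex orbit need not be small compared with $d$. We therefore also give the contribution of this orbit at any $R/d$, for a smooth Gaussian field with isotropic spectrum $W(q)$. At fixed energy, a loop of length $L$ and area $\cal A$ has the exponent $iKL-i\bar B{\cal A}-\Gamma$. For a circle,
\begin{equation}
\Gamma(R)=\pi R^2\int_0^\infty\frac{dq}q\,W(q)J_1^2(qR).
\end{equation}
The first variation of $\Gamma$ acts as an additional field
\begin{equation}
b_*(r)=-iR\int_0^\infty dq\,W(q)J_1(qR)J_0(qr).
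\end{equation}
By rotational symmetry, the circle is an exact saddle point if $K/R=\bar B+b_*(R)$.

Now let $r=R+\eta(\vartheta)$ with $\eta=\sum_l\eta_le^{il\vartheta}$, and define $c_l=\int_0^\infty q\,dq\,W(q)J_l^2(qR)$. The second variation has three parts. The length and the flux of the uniform field $K/R$ give $(iK/2R)\int(\eta'^2-\eta^2)d\vartheta$. The gradient $b_*'(R)=iRc_1$ gives $(R^2c_1/2)\int\eta^2d\vartheta$. The variance of the flux through the displaced strip gives $-\pi R^2\sum_lc_l|\eta_l|^2$. Their sum is
\begin{equation}
\pi\sum_l|\eta_l|^2\Big[\frac{iK}R(l^2-1)-R^2(c_l-c_1)\Big].
\end{equation}
The translations $l=\pm1$ remain zero modes, as they must.

To fix the normalization we compare with the uniform field $K/R$, in which the same circle gives a harmonic of unit amplitude. The zero modes, the tangential fluctuations and the phase due to the scalar potential are the same in both problems. Only the ratio of the radial determinants remains, and to leading order in $1/|KR|$,
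\begin{align}
D_1^+={}&\exp\big[2\pi iKR-i\pi\bar BR^2-\Gamma(R)\big]\nonumber\\
&\times\prod_{l\ne\pm1}\Big[1+\frac{iR^3(c_l-c_1)}{K(l^2-1)}\Big]^{-1/2}.
\label{general}
\end{align}
The root $R$ and the square roots are continued from $W=0$, assuming that no factor vanishes on the way. Setting $R=K/\bar B$ and dropping the product gives the approximation of \cite{aamw,maw}.

For $|R|\ll d$ only $c_0=2\pi B_0^2$ survives in the product, which becomes $(1-2i/z^3)^{-1/2}$ with $z=K/(B_1R)$. The saddle point condition becomes Eq.~(\ref{cubic}), and the exponent becomes $N(2i/z-i\beta/z^2-1/2z^4)=N(i/z+1/2z^4)$. This confirms the leading exponent and the determinant in Eq.~(\ref{main}) by a second method. For $|R|\gtrsim d$ we have not excluded competing noncircular saddle points. The results (\ref{main})--(\ref{sigma}) do not rely on Eq.~(\ref{general}).

In conclusion, we have found the amplitude and phase of the magnetooscillations of composite fermions in the field of remote donors at all effective fields. The quartic law is the strong-field limit of a scaling function determined by a cyclotron orbit of complex radius. Beyond $p\sim(k_Fd)^{2/3}$ both the damping and the phase saturate. This leaves a finite number of oscillations and a nonzero oscillating term at $\nu=1/2$ itself.

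\begin{thebibliography}{99}
\bibitem{jain} J. K. Jain, Phys. Rev. Lett. {\bf 63}, 199 (1989).
\bibitem{hlr} B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B {\bf 47}, 7312 (1993).
\bibitem{exp} R. R. Du {\it et al.}, Solid State Commun. {\bf 90}, 71 (1994); D. R. Leadley {\it et al.}, Phys. Rev. Lett. {\bf 72}, 1906 (1994).
\bibitem{aamw} A. G. Aronov, E. Altshuler, A. D. Mirlin, and P. W\"olfle, Phys. Rev. B {\bf 52}, 4708 (1995); cond-mat/9412101.
\bibitem{maw} A. D. Mirlin, E. Altshuler, and P. W\"olfle, Ann. Phys. (Leipzig) {\bf 5}, 281 (1996).
\bibitem{khv} D. V. Khveshchenko, Phys. Rev. Lett. {\bf 77}, 1817 (1996).
\bibitem{mpw} A. D. Mirlin, D. G. Polyakov, and P. W\"olfle, Phys. Rev. Lett. {\bf 80}, 2429 (1998); cond-mat/9710135.
\bibitem{empw} F. Evers, A. D. Mirlin, D. G. Polyakov, and P. W\"olfle, Phys. Rev. B {\bf 60}, 8951 (1999).
\bibitem{shoenberg} D. Shoenberg, {\it Magnetic Oscillations in Metals} (Cambridge University Press, Cambridge, 1984). For $\beta=0$ the integrals in Eq.~(\ref{int}) are of the type treated in M. Abramowitz and I. A. Stegun, {\it Handbook of Mathematical Functions}, Sec.~27.5.
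\bibitem{mkk} R. Mazzarello, S. Kettemann, and B. Kramer, cond-mat/0412517.
\bibitem{aam} I. K. Affleck, O. Alvarez, and N. S. Manton, Nucl. Phys. B {\bf 197}, 509 (1982).
\bibitem{wchs} C. Wang, N. R. Cooper, B. I. Halperin, and A. Stern, Phys. Rev. X {\bf 7}, 031029 (2017).
\bibitem{kmr} P. Kumar, M. Mulligan, and S. Raghu, arXiv:1805.06462.
\bibitem{dfo} J. Desbois, C. Furtlehner, and S. Ouvry, cond-mat/9509105.
\bibitem{po} K. Richter, Europhys. Lett. {\bf 29}, 7 (1995); G. Hackenbroich and F. von Oppen, Europhys. Lett. {\bf 29}, 151 (1995).
\end{thebibliography}

\end{document}
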